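\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
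\newcommand{\bu}{\mathbf{u}}

\begin{document}
\title{Solvable Lattice Models for Smooth Matrix Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We represent the smooth matrix coefficients of the irreducible
representations of $\GL_r(F)$, for a nonarchimedean local field $F$, by
partition functions of solvable lattice models. Two families of models are
used. The \textit{bicolored bosonic models} give the coefficients of the
unramified principal series between any two parahoric-fixed vectors. For two
Iwahori-fixed vectors this confirms a prediction of Bump and Naprienko. The
\textit{congruence models}, whose vertical spins are matrix factorizations of
a prime element, give the coefficients of every level for every irreducible
representation. They have one row for each member of the supercuspidal
support, and their R-matrices are intertwining integrals. As an application
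we obtain lattice models for Whittaker functions of arbitrary level.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Bump and Naprienko~\cite{BN} showed that certain matrix coefficients
$\langle\pi(g)\phi,\psi\rangle$ of $G=\GL_r(F)$ are partition functions of
colored bosonic lattice models. Their theorem has three hypotheses: $\pi$ is an
unramified principal series representation, $\phi$ is fixed by an Iwahori
subgroup, and $\psi$ is fixed by a maximal compact subgroup. In this paper we
will remove all three.

Let $F$ be a nonarchimedean local field with ring of integers $\oo$, maximal
ideal $\pp=\varpi\oo$, valuation $\ord$ and residue cardinality $q$.
Throughout the paper $t=q^{-1}$ and
\[v_r(t)=\prod_{i=1}^r\frac{1-t^i}{1-t}.\]
Let $K=\GL_r(\oo)$, let $\mathsf B$ be the upper triangular Borel subgroup,
with modular character $\delta$, and let $J\subset K$ be the corresponding
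Iwahori subgroup. For $\lambda\in\ZZ^r$ write
$\varpi^\lambda=\diag(\varpi^{\lambda_1},\cdots,\varpi^{\lambda_r})$.
If $g\in K\varpi^\lambda K$ with $\lambda$ dominant, we put
\[\rho(g)=\langle\rho,\lambda\rangle,\qquad
\rho=\tfrac12(r-1,r-3,\cdots,1-r).\]
For $\bz\in(\CC^\times)^r$ let $\chi_\bz$ be the unramified character of
$\mathsf B$ with $\chi_\bz(\varpi^\lambda)=\bz^\lambda$, and let
$(\pi_\bz,I(\bz))$ be its normalized induction to $G$. It is paired with
$I(\bz^{-1})$ by $\langle\phi,\psi\rangle=\int_K\phi(k)\psi(k)\,dk$, where $K$
has volume~$1$. If $K'$ is a subgroup with $J\subseteq K'\subseteq K$, that is,
a \textit{standard parahoric subgroup}, then the \textit{standard basis} of
$I(\bz)^{K'}$ consists of the functions whose restrictions to $K$ are the
characteristic functions of the double cosets $JwK'$, $w\in S_r$.

\begin{theorem}[\cite{BN}, Theorem~6.9 and Corollary~6.10]
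\label{thm:bn}
Let $\phi\in I(\bz)^J$ and $\psi\in I(\bz^{-1})^K$ be standard basis vectors.
For every $g\in G$, the coefficient $\langle\pi_\bz(g)\phi,\psi\rangle$ is an
explicit multiple of the partition function of a colored bosonic model.
\end{theorem}

The introduction of~\cite{BN} ends with two problems. The smaller one is to
allow both vectors to be Iwahori-fixed, and it is predicted there that the
answer is a bosonic model for the quantum affine algebra of
$\mathfrak{sl}_{2r}$. The larger one is to treat all smooth matrix
coefficients of all irreducible representations of~$G$. Our first result
proves the prediction, for any pair of parahoric subgroups. Its precise form
is Theorem~\ref{thm:parahoric}.

\begin{theorem}
\label{thm:introA}
Let $K'$ and $K''$ be standard parahoric subgroups with $m$ and $n$ diagonal
blocks, and let $\phi\in I(\bz)^{K'}$ and $\psi\in I(\bz^{-1})^{K''}$ be
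standard basis vectors. Then for every $g\in G$
\[\langle\pi_\bz(g)\phi,\psi\rangle=q^{-\rho(g)}v_r(t)^{-1}Z(\mathfrak S),\]
where $\mathfrak S$ is a solvable bosonic model whose top, right and left
boundaries record $g$, $\phi$ and $\psi$. Its R-matrix is a Drinfeld twist of
that of $U_{\sqrt t}(\widehat{\mathfrak{sl}}_{m+n})$.
\end{theorem}

Theorem~\ref{thm:bn} is the case $(m,n)=(r,1)$, and the prediction is the case
$m=n=r$. For the larger problem let $\Gamma=1+\varpi^\ell\Mat_r(\oo)$ with
$\ell\geqslant2$. Every smooth vector is fixed by such a group. Our main
result, whose precise form is Theorem~\ref{thm:main}, is the following.

\begin{theorem}
\label{thm:introB}
Let $\pi$ be any irreducible smooth representation of $G$, with
contragredient $\tilde\pi$, and let $\ell\geqslant 2$. There are a solvable
lattice model and bases of $\pi^\Gamma$ and $\tilde\pi^\Gamma$ such that for
all basis vectors $v,\tilde v$ and all $g\in G$
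\[\langle\pi(g)v,\tilde v\rangle=q^{-\rho(g)}Z(\mathfrak C),\]
where $\mathfrak C$ is the system whose top, right and left boundaries record
$g$, $v$ and $\tilde v$.
\end{theorem}

Here the grid has one row for each representation $\sigma$ in the
supercuspidal support of $\pi$. The spinsets and Boltzmann weights in that row
depend only on $\sigma$ and $\ell$, and not on $g$, on $r$, on the column or
on the other rows. A fixed network of R-vertices, attached to the grid, cuts
$\pi$ out of the induced representation. Individual weights of this network
may have poles at the spectral parameters of $\pi$. The partition function is
regular there, and $Z(\mathfrak C)$ means its value.

\begin{remark}
\label{rem:scope}
If $\sigma$ is a character of $F^\times$, however ramified, every nonzero
weight in its row is simply a value of $\sigma$; see~\eqref{eq:charweights}. If
$\sigma$ is a supercuspidal representation of $\GL_d(F)$ with $d>1$, the weights
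are the entries of finitely many Hecke operators on the finite-dimensional
space of its vectors of level $\ell$. These are the input of the model, and
we claim no new evaluation of them. Nor do we identify the R-matrices of
Theorem~\ref{thm:introB} with those of a known quantum group. However we will
see in Theorem~\ref{thm:types} that the models of Theorem~\ref{thm:introA}
also reach every irreducible representation, in a less direct way, through the
theory of types.
\end{remark}

Let us describe the earlier work. The models of~\cite{BN} are specializations
of those of Borodin and Wheeler~\cite{BW}. Their factorization into monochrome
vertices, and the method of auxiliary Yang-Baxter equations, come from
Brubaker, Buciumas, Bump and Gustafsson~\cite{BBBG1}, who also studied fermionic
models with two families of colors~\cite{BBBG2}. Bosonic models with two
families, called \textit{colors} and \textit{dolors}, were introduced by
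Blum~\cite{Blum}. That paper proves that they are solvable, characterizes their
partition functions by a four-term recursion, and recovers the models
of~\cite{BN} by merging the dolors. It anticipates a further connection with
matrix coefficients. The models in Theorem~\ref{thm:introA} are of Blum's kind,
and what is new is the evaluation of their partition functions. Since the
evaluation depends on the exact weights, we fix our own conventions and include
a short proof of solvability. The action of the affine Hecke algebra on
$I(\bz)^J$ can also be computed by folded alcove walks, as in Parkinson, Ram and
Schwer~\cite{PRS}. We know of no earlier lattice models for vectors of
arbitrary level. For Whittaker functions the question of finding them was
raised in~\cite{BBBG2}; see Corollary~\ref{cor:whittaker}.

Our proofs do not use Demazure-Lusztig recursions. They rest on the following
facts.

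\begin{itemize}
\item Each state of a bicolored model is a subset of the flag variety, and
its Boltzmann weight is, up to a common factor, the contribution of that subset
to the integral defining the matrix coefficient
(Proposition~\ref{prop:states}). Whittaker integrals were decomposed in this
spirit by McNamara~\cite{McNamara} and Naprienko~\cite{Naprienko}. The case
$m=n=1$ is close to Van Peski's description~\cite{VanPeski} of the corners of
random $p$-adic matrices.
\item In a congruence model the column transfer matrices are the minuscule
Hecke operators (Proposition~\ref{prop:key}), and fusion of rows is parabolic
induction (Proposition~\ref{prop:fusion}).
\item In both families the R-matrix is the intertwining integral. At Iwahori
level this principle appears in~\cite{BBBG1}. Over a finite field, Joyal and
Street~\cite{JoyalStreet} used intertwining operators to make parabolic
induction a braided tensor product.
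\end{itemize}

\section{Pairs of lattice chains}
\label{sec:chains}

Let $V$ be an $r$-dimensional vector space over $F$. A \textit{valuation of
period $m$} is a map $\alpha:V\to\ZZ\cup\{\infty\}$, infinite only at $0$, such
that
\[\alpha(cv)=\alpha(v)+m\ord(c),\qquad
\alpha(v+v')\geqslant\min(\alpha(v),\alpha(v')).\]
The sets $L_A=\{v\mid\alpha(v)\geqslant A\}$ form a periodic chain of lattices.
A quotient $V/V'$ inherits the valuation
$\alpha(v+V')=\max_{v'\in V'}\alpha(v+v')$.

A basis $e_1,\cdots,e_r$ \textit{splits} $\alpha$ if
$\alpha(\sum c_ke_k)=\min_k\alpha(c_ke_k)$. The images of $e_2,\cdots,e_r$ then
split the valuation of $V/Fe_1$, with unchanged values. We will use the
following \textit{elementary move}. If $e'$ is a linear combination of the basis
vectors other than $e_k$, and $\alpha(e')\geqslant\alpha(e_k)$, then replacing
$e_k$ by $e_k+e'$ gives a splitting basis with the same values. Indeed, neither
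this transvection nor its inverse decreases~$\alpha$.

Now let $\beta$ be a second valuation, of period $n$, with lattices $M_B$. By
Goldman and Iwahori~\cite{GI} some basis $e_1,\cdots,e_r$ splits both. We call
$(\alpha(v),\beta(v))\in\ZZ^2$ the \textit{point} of a nonzero vector $v$. The
\textit{position} of $(\alpha,\beta)$ is the function $N=N_V$ on $\ZZ^2$ such
that $N(A,B)$ is the number of vectors $\varpi^se_k$ ($s\in\ZZ$) with point
$(A,B)$. It is invariant under translation by $(m,n)$. It does not depend on the
basis, since
\[N(A,B)=\dim_{\oo/\pp}\frac{L_A\cap M_B}{L_{A+1}\cap M_B+L_A\cap M_{B+1}}.\]
These periodic matrices are familiar from the theory of affine $q$-Schur
algebras~\cite{Lusztig}.

Order $\ZZ^2$ componentwise. If $v=\sum c_ke_k\neq0$, let $U(v)$ be the set of
elements of $\ZZ^2$ that are $\geqslant$ the point of some nonzero term
$c_ke_k$. The minimal elements of $U(v)$ form an \textit{antichain}
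\begin{equation}
\label{eq:antichain}
P_i=(A_i,B_i),\qquad A_1>\cdots>A_p,\qquad B_1<\cdots<B_p,
\end{equation}
and the point of $v$ is $(A_p,B_1)$. No two of the $P_i$ are congruent modulo
$(m,n)$, because congruent points are comparable. Order ideals were used in a
similar way by Dutta and Prasad~\cite{DP} for orbits in finite abelian groups.

\begin{lemma}
\label{lem:quotient}
The position $N_{V/Fv}$ is obtained from $N_V$ by subtracting $1$ at each
$P_i$ and adding $1$ at each $(A_i,B_{i+1})$, $1\leqslant i<p$, and likewise at
the translates of these points by $\ZZ(m,n)$.
\end{lemma}

\begin{proof}
Divide the nonzero terms $c_ke_k$ into $p$ groups, so that the $i$-th group
contains a term with point $P_i$ and all its terms have points $\geqslant P_i$.
Let $f_i$ be the sum of the $i$-th group. By elementary moves,
$f_1,\cdots,f_p$ are part of a basis splitting both valuations, and $f_i$ has
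point $P_i$. Put $h_i=f_1+\cdots+f_i$, so $h_p=v$. Because the $A_i$ decrease,
further elementary moves show that the basis still splits $\alpha$ if the $f_i$
are replaced by $h_1,\cdots,h_{p-1},v$, and that $\alpha(h_i)=A_i$. Because the
$B_i$ increase, it still splits $\beta$ if they are replaced instead by
$v,v-h_1,\cdots,v-h_{p-1}$, and $\beta(v-h_i)=B_{i+1}$. So in $V/Fv$ the images
of $h_1,\cdots,h_{p-1}$ and of the $r-p$ untouched basis vectors split both
valuations, and the image of $h_i$ has point $(A_i,B_{i+1})$.
\end{proof}

Given any antichain \eqref{eq:antichain}, let $U$ be the set of points
$\geqslant$ some $P_i$, and define
\[\nu(U)=\sum_{(A,B)\notin U,\;B\geqslant1}N(A,B).\]

\begin{lemma}
\label{lem:measure}
Assume $B_1\geqslant1$, and give $M_1$ volume $1$. Then the set of $v\in M_1$
with $U(v)=U$ has volume $t^{\nu(U)}\prod_{i=1}^p(1-t^{N(P_i)})$.
\end{lemma}

\begin{proof}
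Scale the $e_k$ so that $1\leqslant\beta(e_k)\leqslant n$. They are then a basis
of $M_1$. Let $s_k$ be the number of $s\geqslant0$ such that the point of
$\varpi^se_k$ is not in $U$, so $\sum s_k=\nu(U)$. The condition
$U(v)\subseteq U$ says that $c_k\in\pp^{s_k}$ for all $k$, and has probability
$t^{\nu(U)}$. Given this, $P_i\in U(v)$ if and only if $\ord(c_k)=s_k$ for at
least one of the $N(P_i)$ indices $k$ such that $\varpi^{s_k}e_k$ has point
$P_i$. These sets of indices are disjoint for distinct~$i$.
\end{proof}

\section{The bicolored bosonic models}
\label{sec:bicolored}

We use the terminology of~\cite{BN}. Each edge of a grid has a
\textit{spinset}. A \textit{system} prescribes the spins on the boundary, and a
\textit{state} $\mathfrak s$ extends them to the interior. Its weight
$\wt(\mathfrak s)$ is the product of the Boltzmann weights of its vertices, and
the \textit{partition function} $Z$ is the sum of the weights of the states.
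Configurations of nonzero weight are \textit{admissible}.

The horizontal spins will be the \textit{colors} $1,\cdots,m$ and the
\textit{dolors} $\bar1,\cdots,\bar n$, ordered by
\[1<2<\cdots<m<\bar n<\cdots<\bar2<\bar1.\]
For $1\leqslant a\leqslant m$ and $1\leqslant b\leqslant n$ there is a
\textit{monochrome vertex} of type $(a,b)$. Its vertical spins are nonnegative
integers, which count \textit{bosons} of type $(a,b)$. Its nonzero weights are in
Figure~\ref{fig:mono}.

\begin{figure}[htb]
\[\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{name}&\text{left}&\text{right}&\text{top}&\text{bottom}&\text{weight}\\
\hline
\text{passage}&s&s&k&k&t^k\text{ if }a<s<\bar b,\text{ and }1\text{ otherwise}\\
\hline
\text{creation}&a&\bar b&k&k+1&1-t\\
\hline
\text{destruction}&\bar b&a&k&k-1&(1-t^k)/(1-t)\\
\hline
\end{array}\]
\caption{The monochrome vertex of type $(a,b)$. Here $s$ is any color or dolor.}
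\label{fig:mono}
\end{figure}

The \textit{fused vertex} with spectral parameter $x$ consists of $mn$
monochrome vertices, placed from left to right in the order
\begin{equation}
\label{eq:order}
(m,1),\cdots,(m,n),\;(m-1,1),\cdots,(m-1,n),\;\cdots,\;(1,1),\cdots,(1,n).
\end{equation}
Its weight is the product of their weights, multiplied by $x$ if its leftmost
spin is a color. If $n=1$ these are the fused $R$-weights of~\cite{BN}, with
$\bar1$ in place of $+$ and $a$ in place of~$\gamma_a$.

The grid has rows $1,\cdots,r$ from top to bottom, with parameters
$\bx=(x_1,\cdots,x_r)$, and its columns are labeled by consecutive integers that
decrease from left to right. We tile $\ZZ^2$ by the \textit{blocks}
\[Q_{I,I'}=\{(mI+a,\,nI'+b)\mid 1\leqslant a\leqslant m,\;1\leqslant b\leqslant n\},\]
and we let the point $(mI+a,nI'+b)$ represent the monochrome vertex of type
$(a,b)$ in column $I-I'$. This identifies the monochrome vertices of an infinite
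row with $\ZZ^2/\ZZ(m,n)$. In particular a position $N$ is the same thing as an
arrangement of $r$ bosons.

Let $\ba=(a_1,\cdots,a_r)$ and $\bb=(b_1,\cdots,b_r)$. The system
$\mathfrak S_{N,\ba,\bb}(\bx)$ has the bosons $N$ on the top boundary and none on
the bottom. Row $i$ has the dolor $\bar b_i$ on the left and the color $a_i$ on
the right. We use any range of columns that contains the bosons of $N$. As
in~\cite{BN}, if the last column has label $j_0$ we multiply the weight of each
state by $(x_1\cdots x_r)^{j_0}$, so that the range does not matter.

Next we define the R-matrix. Its rows are indexed by the pair of left spins and
its columns by the pair of right spins, the upper spin of each pair being
written first. For $s\neq u$ let $\theta(s,u)=t$ if $s<u$ and $\theta(s,u)=1$ if
$s>u$. Given a second total order $\prec$ on the spins, put
\[R^\prec(x,y)=(1-t)y+(x-y)H^\prec,\]
where the nonzero entries of $H^\prec$ are
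\[H^\prec_{ss,ss}=1,\qquad H^\prec_{su,us}=\theta(s,u)\quad(s\neq u),\qquad
H^\prec_{su,su}=1-t\quad(s\prec u).\]
Let $R(x,y)$ be the matrix for the order
$\bar1\prec\cdots\prec\bar n\prec1\prec\cdots\prec m$. Since
$\theta(s,u)\theta(u,s)=t$, it is a Drinfeld twist of the
$U_{\sqrt t}(\widehat{\mathfrak{sl}}_{m+n})$ R-matrix of Jimbo~\cite{Jimbo}.

Let $\mathbb T(x,y)$ be the matrix, indexed in the same way, formed by a fused
vertex with parameter $x$ above one with parameter $y$. Its entries are
operators taking the top spin to the bottom spin.

\begin{proposition}
\label{prop:ybe}
The Yang-Baxter equation $R(x,y)\,\mathbb T(x,y)=\mathbb T(y,x)\,R(x,y)$ holds.
\end{proposition}

\begin{proof}
Regard the monochrome vertex of type $(a,b)$ as a matrix $(L_{ss'})$ of
operators on the space with basis $|k\rangle$, $k\geqslant0$. Put
$\mathsf c=L_{a\bar b}$, $\mathsf d=L_{\bar ba}$ and
$\mathsf k|k\rangle=t^k|k\rangle$, so that $\mathsf{cd}=1-\mathsf k$ and
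$\mathsf{dc}=1-t\mathsf k$. Two such vertices, one above the other, give the
matrix $\mathbb L_{su,s'u'}=L_{uu'}L_{ss'}$. Suppose that $\bar b$ immediately
follows $a$ in the order $\prec$, and let $\prec'$ be obtained by interchanging
them. We claim the auxiliary equation
\begin{equation}
\label{eq:aux}
H^\prec\,\mathbb L=\mathbb L\,H^{\prec'}.
\end{equation}
Both sides conserve the spins outside $\{a,\bar b\}$, so there are three cases.

If both spins $s,u$ are outside $\{a,\bar b\}$, then on the span of $su$ and $us$
the matrices $H^\prec$ and $H^{\prec'}$ agree, and $\mathbb L$ is
$L_{ss}L_{uu}$ times the identity.

Suppose that exactly one spin $s$ is outside, and let $u,u'\in\{a,\bar b\}$. The
entries $(su,su')$ and $(us,u's)$ of the two sides agree, because $s$ compares in
the same way with $a$ and $\bar b$ in both orders. For the entries $(su,u's)$ and
$(us,su')$, the equation reduces to
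\[\theta(s,u)\,L_{ss}L_{uu'}=\theta(s,u')\,L_{uu'}L_{ss}.\]
This holds since
$L_{ss}|k\rangle=\big(\theta(s,\bar b)/\theta(s,a)\big)^k|k\rangle$.

Finally, in the basis $aa,a\bar b,\bar ba,\bar b\bar b$ the matrices $H^\prec$,
$\mathbb L$ and $H^{\prec'}$ are
\[\begin{pmatrix}1&&&\\&1-t&t&\\&1&0&\\&&&1\end{pmatrix},\quad
\begin{pmatrix}1&\mathsf c&\mathsf c&\mathsf c^2\\
\mathsf d&1&1-t\mathsf k&\mathsf c\\
\mathsf d&1-\mathsf k&1&\mathsf c\\
\mathsf d^2&\mathsf d&\mathsf d&1\end{pmatrix},\quad
\begin{pmatrix}1&&&\\&0&t&\\&1&1-t&\\&&&1\end{pmatrix}.\]
Both products in \eqref{eq:aux} have the same outer rows and columns as
$\mathbb L$, and both have the central block
$\left(\begin{smallmatrix}1-t\mathsf k&1-t(1-t)\mathsf k\\1&1-t\mathsf k\end{smallmatrix}\right)$.
This proves \eqref{eq:aux}, and so
$R^\prec\mathbb L=\mathbb LR^{\prec'}$.

Let $D(x)$ be the diagonal matrix that is $x$ on colors and $1$ on dolors. Then
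$\mathbb T(x,y)$ is $D(x)\otimes D(y)$ times the product of the matrices
$\mathbb L$ in the order \eqref{eq:order}. Comparing entries gives
\[R(x,y)\,\big(D(x)\otimes D(y)\big)=\big(D(y)\otimes D(x)\big)\,R^\prec(x,y),\]
where now $1\prec\cdots\prec m\prec\bar1\prec\cdots\prec\bar n$. As $R^\prec$ is
moved through the vertices \eqref{eq:order}, first $m$ moves past
$\bar1,\cdots,\bar n$ in the order $\prec$, then $m-1$ does, and so on. At the end
we recover $R(x,y)$.
\end{proof}

We may now compute one row. Suppose that the $r$ bosons of $N$ lie in columns
$\geqslant0$. Their columns form a partition $\kappa$, and we write
\[c(\kappa)=\sum_i(i-1)\kappa_i=\sum_{j\geqslant1}\binom{\kappa'_j}2,\]
where $\kappa'_j$ is the number of bosons in columns $\geqslant j$.

\begin{lemma}
\label{lem:row}
Consider a row with parameter $x$ and last column $0$. Its admissible
configurations with $N$ on top, a dolor on the left and a color on the right are
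in bijection with the antichains \eqref{eq:antichain} such that all $N(P_i)>0$
and $1\leqslant B_1\leqslant n$. Write $(A_p,B_1)=(md+a,b)$ with
$1\leqslant a\leqslant m$. Then the left and right spins are $\bar b$ and $a$,
and the bottom is obtained from $N$ by the rule in Lemma~\ref{lem:quotient}. The
partition $\hat\kappa$ of the bottom satisfies $|\hat\kappa|=|\kappa|-d$, and the
weight is
\begin{equation}
\label{eq:rowweight}
\frac{x^d}{1-t}\;t^{\nu(U)-(r-1)d+c(\kappa)-c(\hat\kappa)}\prod_{i=1}^p(1-t^{N(P_i)}).
\end{equation}
\end{lemma}

\begin{proof}
Extend the row indefinitely in both directions by passages. Call a monochrome
vertex \textit{active} if its left spin is the color or the dolor of its type.
The horizontal spin can change only at an active vertex. After the vertex
$(A,B)$, the next one with the same dolor is $(A-1,B)$, and the next one with the
same color is $(A,B+1)$. So the active vertices lift to a \textit{staircase} in
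$\ZZ^2$, which takes a step $(-1,0)$ when the spin is a dolor and a step $(0,1)$
when it is a color. We choose the lift whose initial ray has
$1\leqslant B\leqslant n$. Its corners are
\[P_1,\;(A_1,B_2),\;P_2,\;\cdots,\;(A_{p-1},B_p),\;P_p\]
for an antichain \eqref{eq:antichain}, and they are alternately destructions and
creations. This gives the bijection and the description of the boundary. The
active vertices contribute $(1-t)^{-1}\prod(1-t^{N(P_i)})$ to the weight.

The staircase lies in $U$, and a point that is smaller in both coordinates than
a point of the staircase is not in $U$. The staircase meets exactly one block for
each column, and we represent each inactive vertex by its point $P'$ in that
block. We claim that it has weight $t^{N(P')}$ if $P'\notin U$, and weight $1$ if
$P'\in U$. Let $P$ and $P^+$ be the active vertices just before and after it, and
let $P$ have type $(a_0,b_0)$.

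Suppose that the spin between them is $\bar b_0$. Then either $P'$ has the same
first coordinate as $P$ and a larger second coordinate, or it has the same first
coordinate as $P^+$ and a smaller second coordinate. In the first case
$P'\geqslant P$ and the weight is $1$. In the second, $P'$ is smaller than $P$ in
both coordinates and the weight is $t^{N(P')}$. Suppose instead that the spin is
$a_0$. There are vertices between $P$ and $P^+$ only if $b_0=n$. Then either $P'$
is in the block of $P$ and has color $<a_0$, or it is in the block of $P^+$ and
has color $>a_0$. In the first case it is smaller than $P^+$ in both coordinates
and the weight is $t^{N(P')}$. In the second, $P'\geqslant P^+$ and the weight is
$1$. This proves the claim.

Let $\epsilon_j=1$ if the spin between columns $j$ and $j-1$ is a color, and
$\epsilon_j=0$ otherwise. Then $\hat\kappa'_j=\kappa'_j-\epsilon_j$. The block met
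by the staircase in column $j$ is $Q_{j+h_j,h_j}$, where
$h_j=\sum_{i>j}\epsilon_i$. There is no corner after column $0$, so
$d=h_0=\sum_{j\geqslant1}\epsilon_j$. This is both the exponent of $x$ and
$|\kappa|-|\hat\kappa|$. The blocks $Q_{j+I,I}$ with $I>h_j$ lie in $U$, and those
with $I<h_j$ are disjoint from $U$. So $\nu(U)$ exceeds the exponent of $t$
contributed by the inactive vertices by
\[\sum_{j\geqslant0}h_j(\kappa'_j-\kappa'_{j+1})
=\sum_{j\geqslant1}\epsilon_j(r-\kappa'_j)
=(r-1)d-c(\kappa)+c(\hat\kappa).\qedhere\]
\end{proof}

\section{Parahoric matrix coefficients}
\label{sec:parahoric}

Let $V,\alpha,\beta$ and $N$ be as in Section~\ref{sec:chains}, and let $\kappa$
be the dominant weight that lists the columns of the bosons of $N$. Let
$0=V_0\subset V_1\subset\cdots\subset V_r=V$ be a complete flag. The position of
the line $V_i/V_{i-1}$ is a single boson, say of type $(a_i,b_i)$ in column $d_i$.
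By Lemmas~\ref{lem:quotient} and~\ref{lem:row}, the system
$\mathfrak S_{N,\ba,\bb}(\bx)$ has an admissible state with the bosons $N_{V/V_i}$
below row $i$. It is unique, since vertical and boundary spins determine the
horizontal ones. We call it the \textit{state of the flag}.

\begin{proposition}
\label{prop:states}
Give the flag variety its $\GL(M_1)$-invariant probability measure. Let
$\mathfrak s$ be an admissible state of $\mathfrak S_{N,\ba,\bb}(\bx)$, and let
$\Prob(\mathfrak s)$ be the measure of the set of flags with state
$\mathfrak s$. These flags all have the same $\mathbf d=(d_1,\cdots,d_r)$, and
\[\Prob(\mathfrak s)\;q^{\langle\rho,\mathbf d\rangle}\,\bx^{\mathbf d}
=q^{-\langle\rho,\kappa\rangle}\,v_r(t)^{-1}\wt(\mathfrak s).\]
\end{proposition}

\begin{proof}
Adding $m$ to $\alpha$ moves every boson one column to the left and multiplies
both sides by $x_1\cdots x_r$. So we may assume that $\kappa$ is a partition. By
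Lemma~\ref{lem:row}, $d_i$ is the exponent of $x_i$ in $\wt(\mathfrak s)$, and we
may now set all $x_i=1$.

The line $V_1$ is spanned by a uniformly distributed vector of
$M_1-\varpi M_1$, a set of volume $1-t^r$. Comparing Lemma~\ref{lem:measure} with
\eqref{eq:rowweight}, the probability that the first row is that of
$\mathfrak s$ equals the weight of this row times
\[\frac{1-t}{1-t^r}\;t^{(r-1)d_1-c(\kappa)+c(\hat\kappa)}.\]
Given $V_1$, the distribution of the flag in $V/V_1$ is invariant under the
automorphisms of the image of $M_1$, and this image is the lattice
$\{\beta\geqslant1\}$ of $V/V_1$. So by induction
\[\Prob(\mathfrak s)=v_r(t)^{-1}\,t^{\sum(r-i)d_i-c(\kappa)}\wt(\mathfrak s).\]
Since $\sum d_i=|\kappa|$, the exponent is $\langle\rho,\mathbf d+\kappa\rangle$.
\end{proof}

Now let $V=F^r$, with its standard basis $e_1,\cdots,e_r$. The group $G$ acts on
valuations by $(g\alpha)(v)=\alpha(g^{-1}v)$. If $g\in G$, let $y_1,\cdots,y_r$ be
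the columns of $g^{-1}$, let $V_i$ be the span of $y_1,\cdots,y_i$, and write
\[\alpha(y_i+V_{i-1})=a_i(g)-m\mu_i,\qquad 1\leqslant a_i(g)\leqslant m.\]
Define $\phi^\bz_{\alpha,\ba}(g)=(\delta^{1/2}\chi_\bz)(\varpi^\mu)
=q^{-\langle\rho,\mu\rangle}\bz^\mu$ if $a_i(g)=a_i$ for all $i$, and
$\phi^\bz_{\alpha,\ba}(g)=0$ otherwise. It is immediate that
\[\phi^\bz_{\alpha,\ba}\in I(\bz),\qquad
\pi_\bz(g)\phi^\bz_{\alpha,\ba}=\phi^\bz_{g\alpha,\ba}.\]

We call $\alpha$ \textit{standard} if the standard basis splits it and
$m\geqslant\alpha(e_1)\geqslant\cdots\geqslant\alpha(e_r)\geqslant1$. Then
$L_1=\oo^r$, and the stabilizer $K_\alpha$ of $\alpha$ is the standard parahoric
subgroup whose blocks are the sets on which $\alpha(e_k)$ is constant. We have
$\mu=0$ for $g\in K$. If $a_i=\alpha(w^{-1}e_i)$ with $w\in S_r$, then
$\phi^\bz_{\alpha,\ba}$ is the standard basis vector of $I(\bz)^{K_\alpha}$
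supported on $\mathsf BwK_\alpha$.

\begin{theorem}
\label{thm:parahoric}
Let $\alpha$ and $\beta$ be standard valuations of periods $m$ and $n$. Let
$g\in G$, and let $N(g)$ be the position of $(g\alpha,\beta)$. Then
\[\big\langle\pi_\bz(g)\phi^\bz_{\alpha,\ba},\,\phi^{\bz^{-1}}_{\beta,\bb}\big\rangle
=q^{-\rho(g)}\,v_r(t)^{-1}\,Z\big(\mathfrak S_{N(g),\ba,\bb}(\bz^{-1})\big).\]
The top boundary $N(g)$ depends only on $K_\beta gK_\alpha$. If
$g=\varpi^\lambda w$ with $\lambda\in\ZZ^r$ and $w\in S_r$, it has for each $k$ a
boson of type $(\alpha(w^{-1}e_k),\beta(e_k))$ in column $-\lambda_k$.
\end{theorem}

\begin{proof}
The last two assertions follow from the definitions. Every double coset contains
some $\varpi^\lambda w$, so they show that $\langle\rho,\kappa\rangle=\rho(g)$. As
$k$ runs through $K$, the flag formed from the columns of $k^{-1}$ has the
distribution in Proposition~\ref{prop:states}. The integrand
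$\phi^\bz_{g\alpha,\ba}(k)\,\phi^{\bz^{-1}}_{\beta,\bb}(k)$ vanishes unless the
state of this flag has boundary spins $\ba$ and $\bb$. In that case
$\beta(y_i+V_{i-1})=b_i$, so $(g\alpha)(y_i+V_{i-1})=md_i+a_i$, and the integrand
is $q^{\langle\rho,\mathbf d\rangle}\bz^{-\mathbf d}$. Now sum
Proposition~\ref{prop:states} over the states.
\end{proof}

\begin{remark}
Take $n=1$, $m=r$ and $\alpha(e_k)=r+1-k$. In~\cite{BN} the group $K$ has volume
$q^{r(r-1)/2}v_r(t)$, so the constant becomes $q^{r(r-1)/2-\rho(g)}$. This agrees
with Theorem~6.9 there, provided the weight in the exponent of $q$ in that
theorem is read as its dominant conjugate.
\end{remark}

For example let $r=m=n=2$, let $K_\alpha=K_\beta=J$, let $g$ be the
transposition and let $\ba=\bb=(1,2)$. The top boundary has bosons $(2,1)$ and
$(1,2)$ in column $0$. There is one admissible state. Its first row destroys both
bosons and creates one of type $(2,2)$, so $Z=1-t$. The coefficient is therefore
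$(q-1)/(q+1)$, which is indeed the proportion of lines in $(\oo/\pp)^2$ other than
the two axes.

Let $\mathcal A_i:I(\bz)\to I(s_i\bz)$ be the standard intertwining integral for
the simple reflection $s_i$, with $\oo$ of volume $1$. Put $\bx=\bz^{-1}$, and let
$R_i$ be $R(x_i,x_{i+1})$ acting on the spins of rows $i$ and $i+1$.

\begin{proposition}
\label{prop:rintertwiner}
In the standard bases of $K_\alpha$-fixed vectors, the matrix of $\mathcal A_i$ is
$(x_i-x_{i+1})^{-1}R_i$.
\end{proposition}

\begin{proof}
The entries of $R_i$ between colors do not depend on $n$, so we take $n=1$. Let
$\mathcal S$ denote integration over $K$. An R-vertex attached to the left
boundary has weight $x_i-tx_{i+1}$. Moving it to the right by
Proposition~\ref{prop:ybe} and using Theorem~\ref{thm:parahoric}, we obtain
\[(x_i-tx_{i+1})\,\mathcal S(\pi_\bz(g)\phi)=\mathcal S(\pi_{s_i\bz}(g)R_i\phi),
\qquad \phi\in I(\bz)^{K_\alpha}.\]
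On the other hand $\mathcal A_i$ multiplies the standard $K$-fixed vector by
$(x_i-tx_{i+1})/(x_i-x_{i+1})$ (\cite{CasselmanSpherical}, Theorem~3.1), so
$\mathcal S\circ\mathcal A_i$ is this multiple of $\mathcal S$. Thus $\mathcal S$
kills all translates of $R_i\phi-(x_i-x_{i+1})\mathcal A_i\phi$. This vector is
therefore zero when $I(s_i\bz)$ is irreducible, which is true for generic $\bz$.
Both matrices are rational in~$\bz$.
\end{proof}

\section{The congruence models}
\label{sec:congruence}

Fix $\ell\geqslant2$ and put $\oo_\ell=\oo/\pp^\ell$. We write $G_r$, $K_r$ and
$\Gamma_r$ for $G$, $K$ and $\Gamma$ when the rank must be shown, and $G_0$ is the
trivial group. If $\sigma$ is an admissible representation of $G_r$, let
$e_\Gamma$ be the projection onto the finite-dimensional space $\sigma^\Gamma$
given by averaging. We define the normalized Hecke operator
\[T_\sigma(g)=q^{\rho(g)}\,e_\Gamma\,\sigma(g)\in\End(\sigma^\Gamma).\]
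It depends only on $\Gamma g\Gamma$. Since $\Gamma$ is normal in $K$, we have
$T_\sigma(kgk')=\sigma(k)T_\sigma(g)\sigma(k')$ for $k,k'\in K$.

We call $g$ \textit{minuscule} if $g$ and $\varpi g^{-1}$ both have entries in
$\oo$. Any $g\in G$ can be written
\begin{equation}
\label{eq:factor}
g=\varpi^c\,g_1\cdots g_p
\end{equation}
with $c\in\ZZ$ and $g_j$ minuscule, as follows. Write $g=k\varpi^\lambda k'$ with
$k,k'\in K$ and $\lambda$ dominant. Take $c=\lambda_r$, $g_1=k$ and $g_p=k'$, and
between them put $\lambda_i-\lambda_{i+1}$ copies of $\diag(\varpi I_i,I_{r-i})$
for each $i<r$. The next fact is well known (\cite{CasselmanNotes}, Section~4.1).

\begin{lemma}
\label{lem:factor}
With this factorization,
$T_\sigma(g)=\sigma(\varpi I_r)^c\,T_\sigma(g_1)\cdots T_\sigma(g_p)$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma^+\Gamma^0\Gamma^-$ be the factorization into upper unipotent,
diagonal and lower unipotent parts. If $\lambda,\mu$ are dominant then
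$\varpi^\lambda\Gamma^+\Gamma^0\varpi^{-\lambda}$ and
$\varpi^{-\mu}\Gamma^-\varpi^\mu$ lie in $\Gamma$. Therefore
$\varpi^\lambda\Gamma\varpi^\mu\subseteq\Gamma\varpi^{\lambda+\mu}\Gamma$, and
$T_\sigma(\varpi^\lambda)T_\sigma(\varpi^\mu)=T_\sigma(\varpi^{\lambda+\mu})$.
\end{proof}

The \textit{vertical spinset} is the disjoint union over $r\geqslant0$ of the
finite sets
\[\Sigma_r=\{(X,Y)\in\Mat_r(\oo_\ell)^2\mid XY=YX=\varpi I_r\}.\]
The set $\Sigma_0$ has one element, the \textit{vacuum}. If $g$ is minuscule, let
$[g]\in\Sigma_r$ be the reduction of the pair $(g,\varpi g^{-1})$.

\begin{lemma}
\label{lem:spins}
The map $g\mapsto[g]$ is a bijection from the set of minuscule double cosets
$\Gamma g\Gamma$ to $\Sigma_r$.
\end{lemma}

\begin{proof}
If $[g]=(X,Y)$ then $[kgk']=(kXk',k'^{-1}Yk^{-1})$ for $k,k'\in K$. So the map is
defined on double cosets, and we may change bases freely. Given
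$(X,Y)\in\Sigma_r$, put $X$ in Smith normal form. Each diagonal entry divides
$\varpi$ in $\oo_\ell$ and $\ell\geqslant2$, so $X=\diag(I,\varpi I)$ with blocks of
some sizes. The equations force $Y=\diag(\varpi I,Y_0)$ with $Y_0\equiv I$ modulo
$\pp^{\ell-1}$. If $\tilde Y_0$ lifts $Y_0$, then
$[\diag(I,\varpi\tilde Y_0^{-1})]=(X,Y)$.

For injectivity suppose $[g']=[g]$, where we may assume $g=\diag(I,\varpi I)$.
Since $g'\equiv g$ modulo $\pp^\ell$, block row and column operations in $\Gamma$
bring $g'$ to the form $\diag(I,g'')$. Then $\varpi g''^{-1}\equiv I$ modulo
$\pp^\ell$, so $g'\in\Gamma g\Gamma$.
\end{proof}

We may thus write $T_\sigma(\bu)$ for $\bu\in\Sigma_r$.

Let $\oo_\ell^\infty=\bigcup_r\oo_\ell^r$, with basis $e_1,e_2,\cdots$, and let
$\Gr_d$ be the set of its free direct summands of rank $d$. We call $i$ a
\textit{pivot} of $E\in\Gr_d$ if some vector in the reduction of $E$ modulo $\pp$
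has its last nonzero coordinate in place $i$. There are $d$ pivots. The pivot
coordinates identify $E$ with $\oo_\ell^d$, and so give it a basis. The $e_i$ with
$i$ not a pivot, taken in order, are a basis of a complement of $E$, and identify
$\oo_\ell^\infty/E$ with $\oo_\ell^\infty$. If $E\subseteq\oo_\ell^r$ they identify
$\oo_\ell^r/E$ with $\oo_\ell^{r-d}$, and we let $k_E\in\GL_r(\oo_\ell)$ be the
matrix whose columns are the basis of $E$ followed by these $e_i$,
$i\leqslant r$.

A row of the model is labeled by an admissible representation $\sigma$ of some
$G_d$. Its \textit{horizontal spins} are the pairs $(E,\xi)$, where $E\in\Gr_d$
and $\xi$ runs through a fixed basis of $\sigma^\Gamma$. They form a basis of
\[W_\sigma=\CC[\Gr_d]\otimes\sigma^\Gamma.\]
Let $W^r_\sigma$ be the span of those with $E\subseteq\oo_\ell^r$.

We now define the Boltzmann weight of a vertex with left spin $(E,\xi)$, right
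spin $(E',\xi')$, top spin $\bu=(X,Y)\in\Sigma_r$ and bottom spin $\bu'$. It is
zero unless
\begin{equation}
\label{eq:admissible}
E,E'\subseteq\oo_\ell^r,\qquad XE'\subseteq E,\qquad YE\subseteq E'.
\end{equation}
The last two conditions say that $k_E^{-1}Xk_{E'}$ and $k_{E'}^{-1}Yk_E$ are block
upper triangular. Their first diagonal blocks then form an element
$\bu_{\mathrm{sub}}\in\Sigma_d$, and their second diagonal blocks form an element
$\bu_{\mathrm{quo}}\in\Sigma_{r-d}$. The weight is the $(\xi,\xi')$ entry of
$T_\sigma(\bu_{\mathrm{sub}})$ if $\bu'=\bu_{\mathrm{quo}}$, and is zero
otherwise. We denote by $L_\sigma(\bu,\bu')\in\End(W_\sigma)$ the matrix of these
weights, with rows indexed by the left spin.

For example let $\sigma=\chi$ be a character of $F^\times$ trivial on
$1+\pp^\ell$. A horizontal spin is then a line, or equivalently its generator $v$
with pivot coordinate $1$. Condition \eqref{eq:admissible} says that $Xv'=xv$ and
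$Yv=yv'$ for some $x,y\in\oo_\ell$. Since $xy=\varpi$, exactly one of $x,y$ is a
unit, and the weight is
\begin{equation}
\label{eq:charweights}
\begin{cases}\chi(x)&\text{if $x$ is a unit,}\\
\chi(\varpi)\,\chi(y)^{-1}&\text{if $y$ is a unit.}\end{cases}
\end{equation}

Let $\tau$ be an admissible representation of $G_{r-d}$. Let $\sigma\times\tau$ be
the normalized induction of $\sigma\otimes\tau$ from the block upper triangular
parabolic subgroup $\mathsf P$ of $G_r$. Lifts of the $k_E^{-1}$ to $K$ represent
the double cosets $\mathsf P\backslash G/\Gamma$, and $\mathsf P\cap\Gamma$ projects
onto $\Gamma_d\times\Gamma_{r-d}$. So we have an isomorphism
\begin{equation}
\label{eq:identify}
(\sigma\times\tau)^\Gamma\cong W^r_\sigma\otimes\tau^\Gamma,\qquad
f\longmapsto\sum_E E\otimes f(k_E^{-1}).
\end{equation}

\begin{proposition}
\label{prop:key}
With this identification, for every $\bu\in\Sigma_r$
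\[T_{\sigma\times\tau}(\bu)=\sum_{\bu'\in\Sigma_{r-d}}L_\sigma(\bu,\bu')\otimes T_\tau(\bu').\]
\end{proposition}

\begin{proof}
Let $\Pi=\sigma\times\tau$. If both matrices of a spin in $\Sigma_r$ are block upper
triangular, call it \textit{triangular}, and let $\Theta$ of this spin be
$T_\sigma\otimes T_\tau$ evaluated at its diagonal blocks. We will show that for
minuscule $g$ and $f\in\Pi^\Gamma$
\begin{equation}
\label{eq:atone}
(T_\Pi(g)f)(1)=\sum_{\substack{k\in K/\mathsf P(\oo)\Gamma\\ [gk]\text{ triangular}}}
\Theta([gk])\,f(k^{-1}).
\end{equation}
The summand depends only on the coset of $k$, since
$\Theta([gkh])=\Theta([gk])\,(\sigma\otimes\tau)(h)$ for $h\in\mathsf P(\oo)$. The
proposition follows on replacing $g$ by $k_E^{-1}g$ and taking the $k_{E'}$ as
representatives.

Replacing $g$ by $hg$ with $h\in\mathsf P(\oo)$ multiplies both sides of
\eqref{eq:atone} by $(\sigma\otimes\tau)(h)$. Replacing $(g,f)$ by
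$(gk,\Pi(k)^{-1}f)$ with $k\in K$ changes neither side. The coset $gK$ is
determined by the subspace $g\oo^r/\varpi\oo^r$ of $(\oo/\pp)^r$, which
$\mathsf P(\oo)$ can move to a coordinate subspace. So we may assume that
\[g=\diag(g',g''),\qquad g'=\diag(I_{n_1},\varpi I_{n_2})\in G_d,\qquad
g''=\diag(I_{n_3},\varpi I_{n_4})\in G_{r-d}.\]
Write $\oo_\ell^r=C_1\oplus C_2\oplus C_3\oplus C_4$ accordingly, and $[g]=(X,Y)$.

We first compute the right side. The coset of $k$ corresponds to the summand
$E'=k(C_1\oplus C_2)$, and $[gk]$ is triangular if and only if
\[\varpi C_1\oplus C_2\subseteq E'\subseteq C_1\oplus C_2\oplus\varpi^{\ell-1}C_4.\]
Since $\ell\geqslant2$, such an $E'$ has the same reduction modulo $\pp$ as
$C_1\oplus C_2$. So it is the graph of a map
$C_1\oplus C_2\to\varpi^{\ell-1}C_4$ that vanishes on $C_2$, and conversely every
such graph satisfies the inclusions. The cosets in \eqref{eq:atone} are therefore
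represented by the $q^{n_1n_4}$ matrices $1+\vartheta$ with
$\vartheta\in\Hom(C_1,\varpi^{\ell-1}C_4)$. We have $X\vartheta=\vartheta Y=0$, so
$[gk]=[g]$ for each of them. Thus the right side is
\begin{equation}
\label{eq:rightside}
\big(T_\sigma(g')\otimes T_\tau(g'')\big)\sum_\vartheta f(1-\vartheta).
\end{equation}

The left side is $q^{\rho(g)}$ times the average of $f(\gamma g)$ over
$\gamma\in\Gamma$. We have $\Gamma=(\Gamma\cap\mathsf P)(\Gamma\cap\mathsf U^-)$,
where $\mathsf U^-$ is the unipotent radical of the opposite parabolic subgroup.
So the left side is
\[q^{\rho(g)-\rho(g')-\rho(g'')}\,\delta_{\mathsf P}^{1/2}(g)\,
\big(T_\sigma(g')\otimes T_\tau(g'')\big)\]
applied to the average of $f(g^{-1}\gamma g)$ over $\gamma\in\Gamma\cap\mathsf U^-$.
The conjugation divides the $(4,1)$ block of $\gamma$ by $\varpi$, multiplies the
$(3,2)$ block by $\varpi$, and fixes the others. Hence $g^{-1}\gamma g$ lies in
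$K$, and the average is $q^{-n_1n_4}\sum_\vartheta f(1-\vartheta)$. Finally
\[\rho(g)-\rho(g')-\rho(g'')=\tfrac12(n_1n_4+n_2n_3),\qquad
\delta_{\mathsf P}^{1/2}(g)=q^{(n_1n_4-n_2n_3)/2}.\]
The powers of $q$ cancel, and we obtain \eqref{eq:rightside}.
\end{proof}

Now let $\sigma_1,\cdots,\sigma_h$ be admissible representations of
$G_{d_1},\cdots,G_{d_h}$ having central characters, with $\sum d_i=r$. Let
$\Pi=\sigma_1\times\cdots\times\sigma_h$, with central character $\omega$.
Iterating \eqref{eq:identify} gives
\begin{equation}
\label{eq:tensor}
\Pi^\Gamma\cong W^{r_1}_{\sigma_1}\otimes\cdots\otimes W^{r_h}_{\sigma_h},\qquad
r_i=d_i+\cdots+d_h.
\end{equation}
So $\Pi^\Gamma$ has a basis $f_\bs$ indexed by sequences $\bs$ of horizontal spins,
the $i$-th one lying in $W^{r_i}_{\sigma_i}$. Let $\tilde f_\bs$ be the dual basis
of $\tilde\Pi^\Gamma$.

Given $g$ with the factorization \eqref{eq:factor}, the system
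$\mathfrak C_{g,\bs,\bs'}(\sigma_1,\cdots,\sigma_h)$ has rows labeled
$\sigma_1,\cdots,\sigma_h$ from top to bottom. Its top spins are
$[g_1],\cdots,[g_p]$ from left to right, its bottom spins are the vacuum, and its
left and right boundaries are $\bs$ and $\bs'$. It has finitely many admissible
states. We multiply the weight of each by $\omega(\varpi)^c$, which plays the part
of the factor $(x_1\cdots x_r)^{j_0}$ in Section~\ref{sec:bicolored}.

\begin{theorem}
\label{thm:induced}
For every $g\in G$,
\[\langle\Pi(g)f_{\bs'},\tilde f_\bs\rangle
=q^{-\rho(g)}\,Z\big(\mathfrak C_{g,\bs,\bs'}(\sigma_1,\cdots,\sigma_h)\big).\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key} and induction on $h$, the transfer matrix of a
column with $\bu\in\Sigma_r$ on top and the vacuum below is $T_\Pi(\bu)$. By
Lemma~\ref{lem:factor}, the partition function is then the $(\bs,\bs')$ entry of
$T_\Pi(g)$.
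\end{proof}

\section{Fusion and the Yang-Baxter equation}
\label{sec:fusion}

We will now show that the congruence models are solvable. Let $E_1\in\Gr_{d_1}$,
$E_2\in\Gr_{d_2}$ and $d=d_1+d_2$. Let $E\in\Gr_d$ be the preimage of $E_2$ under
$\oo_\ell^\infty\to\oo_\ell^\infty/E_1\cong\oo_\ell^\infty$, and let
$D\subseteq\oo_\ell^d$ be the image of $E_1$ under $E\cong\oo_\ell^d$. The map
$(E_1,E_2)\mapsto(E,D)$ is a bijection onto the pairs in $\Gr_d\times\Gr_{d_1}$
with $D\subseteq\oo_\ell^d$. Moreover $E\subseteq\oo_\ell^r$ if and only if
$E_1\subseteq\oo_\ell^r$ and $E_2\subseteq\oo_\ell^{r-d_1}$.

\begin{lemma}
\label{lem:frames}
If $E\subseteq\oo_\ell^r$, then
$k_{E_1}\diag(I_{d_1},k_{E_2})=k_E\diag(k_D,I_{r-d})$.
\end{lemma}

\begin{proof}
Let $S_1\subseteq S$ be the sets of pivots of $E_1$ and $E$. After renumbering
coordinates, $E_2$ is the module of vectors in $E$ that vanish on $S_1$. Its pivots
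lie in $S-S_1$, and by counting they are all of $S-S_1$. Similarly the pivots of
$D$ are $S_1$, renumbered as a subset of $S$. So the columns on both sides are the
basis of $E_1$, then the members of the basis of $E$ indexed by $S-S_1$, then the
$e_i$ with $i\notin S$.
\end{proof}

The bijection and \eqref{eq:identify} give the \textit{fusion isomorphism}
\[W_{\sigma_1}\otimes W_{\sigma_2}\cong
\CC[\Gr_d]\otimes W^d_{\sigma_1}\otimes\sigma_2^\Gamma\cong W_{\sigma_1\times\sigma_2}.\]

\begin{proposition}
\label{prop:fusion}
The fusion isomorphism is natural in $\sigma_1,\sigma_2$ and associative. Under it
\[\sum_{\bu'}L_{\sigma_1}(\bu,\bu')\otimes L_{\sigma_2}(\bu',\bu'')
=L_{\sigma_1\times\sigma_2}(\bu,\bu'').\]
\end{proposition}

\begin{proof}
Naturality is clear. For three factors write
\[k_{E_1}\diag(I,k_{E_2})\diag(I,k_{E_3})=k_E\diag(k,I),\]
where $E$ now has rank $d_1+d_2+d_3$. By Lemma~\ref{lem:frames}, either way of
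bracketing sends $\bigotimes_i(E_i\otimes\xi_i)$ to $E\otimes f$, where $f$ is
supported on the double coset of $k^{-1}$ and
$f(k^{-1})=\xi_1\otimes\xi_2\otimes\xi_3$. This proves associativity.

For the last assertion, expand the operator $T_{\sigma_1\times\sigma_2}$ that
occurs on the right by Proposition~\ref{prop:key}, and compare the blocks indexed
by $(E_1,E_2)$ and $(E_1',E_2')$. Let $\bu=(X,Y)\in\Sigma_r$. Both blocks vanish
unless $E,E'\subseteq\oo_\ell^r$. In that case let $k$ and $k'$ be the matrices of
Lemma~\ref{lem:frames} for the two pairs. Both blocks vanish unless $k^{-1}Xk'$ and
$k'^{-1}Yk$ are block upper triangular of type $(d_1,d_2,r-d)$, with diagonal
blocks forming spins $\bu_1$, $\bu_2$ and $\bu''$. Then both equal
$T_{\sigma_1}(\bu_1)\otimes T_{\sigma_2}(\bu_2)$.
\end{proof}

Spectral parameters enter through the twist
$\sigma(z)=\sigma\otimes z^{\ord\det}$, which has the same spinset as $\sigma$. We
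recall the following facts from Waldspurger~\cite{Waldspurger}, Sections~IV.1
and~IV.3. Let $\sigma_1,\cdots,\sigma_h$ be irreducible and let $w\in S_h$. The
standard intertwining integral $\mathcal A_w$, formed with a block permutation
matrix and the measure giving $\oo$ volume $1$, maps
$\sigma_1(z_1)\times\cdots\times\sigma_h(z_h)$ to the product with its factors
permuted by $w$. It converges when all $|z_i/z_{i+1}|$ are small. On restrictions
to $K$ it is a rational function of these ratios, which is generically invertible
and is nonzero wherever it is regular. We have
$\mathcal A_{ww'}=\mathcal A_w\mathcal A_{w'}$ when the lengths add, and
$\mathcal A_{s_i}$ is induced from the operator $\mathcal A$ for the two factors
that it interchanges.

We define the \textit{R-matrix}
\[R_{\sigma_1,\sigma_2}(z_1/z_2):W_{\sigma_1}\otimes W_{\sigma_2}\longrightarrow
W_{\sigma_2}\otimes W_{\sigma_1}\]
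to be the map that corresponds under fusion to $1\otimes\mathcal A$ on
$\CC[\Gr_d]\otimes(\sigma_1(z_1)\times\sigma_2(z_2))^\Gamma$. Its entries are the
weights of the R-vertex, with rows indexed by the left spins. It is a direct sum
of copies of one finite matrix, and is generically invertible.

\begin{theorem}
\label{thm:congybe}
Write $R_{ij}=R_{\sigma_i,\sigma_j}(z_i/z_j)$ and $L_i=L_{\sigma_i(z_i)}$. Then both
Yang-Baxter equations hold: for all vertical spins $\bu,\bu''$
\[R_{12}\sum_{\bu'}L_1(\bu,\bu')\otimes L_2(\bu',\bu'')
=\Big(\sum_{\bu'}L_2(\bu,\bu')\otimes L_1(\bu',\bu'')\Big)R_{12},\]
and
\[(R_{23}\otimes1)(1\otimes R_{13})(R_{12}\otimes1)
=(1\otimes R_{12})(R_{13}\otimes1)(1\otimes R_{23}).\]
Moreover on \eqref{eq:tensor} the R-matrix of rows $i$ and $i+1$ acts as
$\mathcal A_{s_i}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:fusion} the two sums are the matrices $L$ for
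$\sigma_1(z_1)\times\sigma_2(z_2)$ and $\sigma_2(z_2)\times\sigma_1(z_1)$. Their
$(E,E')$ blocks either both vanish, or are the Hecke operators of one and the same
spin $\bu_{\mathrm{sub}}$ on these two representations. As $\mathcal A$ is a map of
$G_d$-modules, it intertwines them. This is the first equation.

Fusion is natural and associative. So on a tensor product of several spaces
$W_{\sigma_j}$, the R-matrix in places $i,i+1$ corresponds to
$1\otimes\mathcal A_{s_i}$. Both sides of the second equation therefore correspond
to $1\otimes\mathcal A_{s_1s_2s_1}$. The last assertion also follows, because
\eqref{eq:tensor} is the part of the fusion isomorphism with $E=\oo_\ell^r$.
\end{proof}

\section{Irreducible representations}
\label{sec:irreducible}

We will use the following two parts of the classification of the irreducible
representations of $G$.

First, every essentially square-integrable irreducible representation is a
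quotient of
\[\sigma\times\sigma|\det|\times\cdots\times\sigma|\det|^a\]
and a subrepresentation of the product in the reverse order, for some irreducible
supercuspidal $\sigma$ and some $a\geqslant0$ (Zelevinsky~\cite{Zelevinsky},
Section~9). This sequence of factors is called a \textit{segment}. The factors are
distinct, so by the geometric lemma~\cite{BZ} the space of maps from the first
product to the second is one-dimensional. The intertwining integral for two
nonisomorphic supercuspidal representations is regular~\cite{Olshanski}. Hence the
integral that reverses the segment is regular, and its image is the given
representation.

Second, every irreducible $\pi$ is isomorphic to the image of the intertwining
integral
\begin{equation}
\label{eq:langlands}
\tau_1\times\cdots\times\tau_s\longrightarrow\tau_s\times\cdots\times\tau_1,
\end{equation}
where $\tau_j$ is an irreducible tempered representation twisted by
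$|\det|^{\varepsilon_j}$, with real $\varepsilon_1>\cdots>\varepsilon_s$. This
integral converges absolutely, also for all nearby unramified twists. Each $\tau_j$
is a product of essentially square-integrable representations. See
Silberger~\cite{Silberger} and \cite{Zelevinsky}, Section~9.

Given $\pi$, write out the segments of $\tau_1$, then those of $\tau_2$, and so on.
This gives a sequence $\sigma_1,\cdots,\sigma_h$ of supercuspidal representations.
Give $\sigma_i$ the spectral parameter $z_i=\zeta^j$ if it belongs to $\tau_j$. Let
$w=w'w''\in S_h$, where $w''$ reverses each segment and $w'$ reverses the order of
the $s$ groups. The lengths of $w'$ and $w''$ add. Fix a reduced word for $w$.

Let $\mathfrak C^\pi_{g,\bs,\bs'}(\zeta)$ be the following system. Take the grid of
Section~\ref{sec:congruence} whose rows are the $\sigma_i(z_i)$ permuted by $w$. To
its right attach the network of R-vertices given by the reduced word, so that the
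rows reach the right boundary in the order $\sigma_1(z_1),\cdots,\sigma_h(z_h)$.
The left and right boundaries are $\bs$ and $\bs'$. Two rows that cross either lie
in one segment or have different powers of $\zeta$, so all weights are well-defined
rational functions of~$\zeta$.

\begin{theorem}
\label{thm:main}
Let $\pi$ be an irreducible smooth representation of $G$, and let $\ell\geqslant2$.
The partition functions $Z(\mathfrak C^\pi_{g,\bs,\bs'}(\zeta))$ are regular at
$\zeta=1$. There are vectors $v_{\bs'}$ spanning $\pi^\Gamma$ and $\tilde v_\bs$
spanning $\tilde\pi^\Gamma$ such that for every $g\in G$
\[\langle\pi(g)v_{\bs'},\tilde v_\bs\rangle
=q^{-\rho(g)}\,Z\big(\mathfrak C^\pi_{g,\bs,\bs'}(\zeta)\big)\Big|_{\zeta=1}.\]
\end{theorem}

\begin{proof}
Let $\mathcal A_w(\zeta):\Pi_\zeta\to\Pi'_\zeta$ be the intertwining operator on
$\Pi_\zeta=\sigma_1(z_1)\times\cdots\times\sigma_h(z_h)$. By
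Theorem~\ref{thm:congybe} it is the transfer matrix of the network. So by
Theorem~\ref{thm:induced}
\[q^{-\rho(g)}\,Z\big(\mathfrak C^\pi_{g,\bs,\bs'}(\zeta)\big)
=\langle\Pi'_\zeta(g)\mathcal A_w(\zeta)f_{\bs'},\tilde f_\bs\rangle,\]
where $f_{\bs'}$ is the basis for $\Pi_\zeta$ and $\tilde f_\bs$ is the dual basis for
$\Pi'_\zeta$. Now $\mathcal A_w=\mathcal A_{w'}\mathcal A_{w''}$. On restrictions to
$K$ the operator $\mathcal A_{w''}$ does not depend on $\zeta$, and its image is
$\tau_1(\zeta)\times\cdots\times\tau_s(\zeta^s)$. On this image
$\mathcal A_{w'}(\zeta)$ agrees with the operator \eqref{eq:langlands} for the
$\tau_j(\zeta^j)$. Indeed both are rational, and they are given by the same
convergent integral when $|\zeta|$ is large. Therefore $\mathcal A_w(\zeta)$ is
regular at $\zeta=1$, and the image of $\mathcal A_w(1)$ is a copy of $\pi$ in
$\Pi'_1$.

Take $v_{\bs'}=\mathcal A_w(1)f_{\bs'}$, and let $\tilde v_\bs$ be the restriction of
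$\tilde f_\bs$ to $\pi$. These vectors span, since passing to $\Gamma$-fixed vectors
is exact.
\end{proof}

Theorem~\ref{thm:introB} follows by choosing bases from the two spanning sets. If
we allow linear combinations of boundary conditions, we can do without the network
and the parameter~$\zeta$.

\begin{corollary}
\label{cor:main}
Let $\pi$ be irreducible, and let $v\in\pi$ and $\tilde v\in\tilde\pi$ be any
vectors. There are an ordering $\sigma'_1,\cdots,\sigma'_h$ of the supercuspidal
support of $\pi$, a level $\ell$, and constants $c_{\bs'}$, $\tilde c_\bs$ such that
for every $g\in G$
\[\langle\pi(g)v,\tilde v\rangle=q^{-\rho(g)}\sum_{\bs,\bs'}\tilde c_\bs\,c_{\bs'}\,
Z\big(\mathfrak C_{g,\bs,\bs'}(\sigma'_1,\cdots,\sigma'_h)\big).\]
\end{corollary}

\begin{proof}
Choose $\ell\geqslant2$ so that $\Gamma$ fixes both vectors. Expand
$v\in\pi\subseteq\Pi'_1$ in the basis \eqref{eq:tensor} for $\Pi'_1$, write $\tilde v$
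as a combination of the $\tilde v_\bs$, and apply Theorem~\ref{thm:induced}.
\end{proof}

Let $\mathsf U$ be the unipotent radical of $\mathsf B$, and let
$\psi(u)=\psi_0(\sum u_{i,i+1})$, where $\psi_0$ is a character of $F$ that is trivial
on $\pp^\ell$ but not on $\pp^{\ell-1}$. Every nondegenerate character of $\mathsf U$
is conjugate to $\psi$ by a diagonal matrix, and such a change only translates
Whittaker functions on the left.

\begin{corollary}
\label{cor:whittaker}
Let $\mathcal W$ be a $\psi$-Whittaker functional on the irreducible representation
$\pi$. There are constants $\tilde c_\bs$ with the following property. Let
$u\in\mathsf U$, $\lambda\in\ZZ^r$ and $k\in K$. Then
$\mathcal W(\pi(u\varpi^\lambda k)v_{\bs'})$ vanishes unless $\lambda$ is dominant, in
which case it equals
\[\psi(u)\,q^{-\langle\rho,\lambda\rangle}\sum_\bs\tilde c_\bs\,
Z\big(\mathfrak C^\pi_{\varpi^\lambda k,\bs,\bs'}(\zeta)\big)\Big|_{\zeta=1}.\]
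\end{corollary}

\begin{proof}
The vector $v=\pi(\varpi^\lambda k)v_{\bs'}$ is fixed by
$\varpi^\lambda\Gamma\varpi^{-\lambda}$. If $\lambda$ is not dominant, $\psi$ is
nontrivial on $\varpi^\lambda\Gamma^+\varpi^{-\lambda}$, so $\mathcal W(v)=0$. If
$\lambda$ is dominant then $v$ is fixed by $\Gamma^0\Gamma^-$, while $\mathcal W$ is
invariant under $\Gamma^+$. So $\mathcal W(v)=\mathcal W(e_\Gamma v)$. Now write
$\mathcal W\circ e_\Gamma=\sum\tilde c_\bs\tilde v_\bs$ and use Theorem~\ref{thm:main}.
\end{proof}

Finally we return to the bicolored models. Suppose that $\pi^J\neq0$. Then the
$\sigma_i$ are unramified characters (\cite{CasselmanSpherical}, Proposition~2.6), so
$\Pi'_\zeta=I(\bz)$ for some $\bz$ depending on $\zeta$. Let
$\mathfrak S^\pi_{g,\ba,\bb}(\zeta)$ be the system
$\mathfrak S_{N(g),\ba,\bb}(\bz^{-1})$ with the same network attached on the right,
now made from the matrices $(x-y)^{-1}R(x,y)$ of Section~\ref{sec:bicolored}.

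\begin{proposition}
\label{prop:iwahoriirr}
Let $\pi$ be irreducible with $\pi^J\neq0$, and let $\alpha,\beta$ be standard. The
partition functions of these systems are regular at $\zeta=1$, and there are vectors
$v_\ba$ spanning $\pi^{K_\alpha}$ and $\tilde v_\bb$ spanning $\tilde\pi^{K_\beta}$
such that for every $g\in G$
\[\langle\pi(g)v_\ba,\tilde v_\bb\rangle
=q^{-\rho(g)}\,v_r(t)^{-1}\,Z\big(\mathfrak S^\pi_{g,\ba,\bb}(\zeta)\big)\Big|_{\zeta=1}.\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rintertwiner} the network is again $\mathcal A_w(\zeta)$. We
may repeat the proof of Theorem~\ref{thm:main}, with Theorem~\ref{thm:parahoric} in
place of Theorem~\ref{thm:induced}.
\end{proof}

To pass to arbitrary $\pi$ we use the semisimple types of Bushnell and Kutzko; see
\cite{BK1}, (4.2.4) and (5.6.6), \cite{BK2}, Sections~6 and~7, and \cite{BK3},
Section~1. To each inertial class of supercuspidal supports they attach an irreducible
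representation $\eta$ of a compact open subgroup $H$ of $G$, with idempotent $e_\eta$,
and a group $G'=\prod_i\GL_{n_i}(F_i)$, where the $F_i$ are finite extensions of $F$.
Let $J'=\prod J_i$ be the Iwahori subgroup of $G'$, with Hecke algebra
$\mathcal H(G',J')$. Then $e_\eta\pi\neq0$ for every irreducible $\pi$ in the class, and
there is an algebra isomorphism
\begin{equation}
\label{eq:bk}
e_\eta\,C_c^\infty(G)\,e_\eta\cong\mathcal H(G',J')\otimes\End(\eta)
\end{equation}
that preserves supports: the functions supported on one double coset $HgH$ go to
functions supported on one double coset of $J'$. In particular the image of
$e_\eta\,g\,e_\eta$ has the form $(e_{J'}\,g'\,e_{J'})\otimes\Xi(g)$, where
$g'=(g'_i)\in G'$ and $\Xi(g)\in\End(\eta)$ depend only on $g$ and the class.

\begin{theorem}
\label{thm:types}
Let $\pi$ be an irreducible representation in this class. There are irreducible
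representations $\pi_i$ of $\GL_{n_i}(F_i)$ with Iwahori-fixed vectors such that the
matrix coefficients of $\pi$ between $e_\eta\pi$ and its dual are spanned by the
functions
\[g\longmapsto\Xi(g)_{\xi,\xi'}\prod_i q_i^{-\rho(g'_i)}\,
Z\big(\mathfrak S^{\pi_i}_{g'_i,\ba_i,\bb_i}(\zeta)\big)\Big|_{\zeta=1}.\]
Here $\xi,\xi'$ run through a basis of $\eta$, $q_i$ is the residue cardinality of
$F_i$, and the $i$-th model is the one for two Iwahori subgroups, with $m=n=n_i$ and
$t=q_i^{-1}$. Every smooth matrix coefficient of $\pi$ is a finite linear combination
of two-sided translates of any one of these functions that is not identically zero.
\end{theorem}

\begin{proof}
The space $e_\eta\pi$ is a simple module for the algebra \eqref{eq:bk}. So it has the
form $(\bigotimes_i\pi_i^{J_i})\otimes\eta$ with the $\pi_i$ irreducible. On it
$e_\eta\pi(g)$ acts by $(\bigotimes_ie_{J_i}\pi_i(g'_i))\otimes\Xi(g)$, and we apply
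Proposition~\ref{prop:iwahoriirr} to each factor. The last assertion holds because
$\pi$ and $\tilde\pi$ are spanned by the translates of any nonzero vector.
\end{proof}

\end{document}
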